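\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\newcommand{\Brp}{\mathrm{Br}^{\mathrm{p}}}
\newcommand{\br}{\mathfrak{br}}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\bR}{\mathbf{R}}
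\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=(\arabic*)}

\title{Saltman's theorem and Poincar\'e Brauer groups of ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Brauer classes over an $\EE_\infty$-ring $R$ contain an algebra with involution.
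If $R$ is connective, these are exactly the classes killed by $2$.
No invertibility of $2$ is required, which answers a question of Burghardt--Riggenbach--Yang for such rings.
We deduce a hermitian form of a theorem of Antieau--Gepner: the Poincar\'e Brauer group of a connective ring, with its genuine symmetric structure, depends only on $\pi_0$.
For general $R$, a class contains an algebra with involution exactly when it is killed by the transfer of $C_2$, and no finite part of this condition suffices.
To prove the latter, we show that every bounded connective spectrum is a summand of a Brauer spectrum.
We also show that the derived Saltman theorem of Burghardt--Riggenbach--Yang needs a further hypothesis when $R$ is not connective, even if $2$ is invertible, and we give the corrected statement.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

An Azumaya algebra with an involution of the first kind is isomorphic to its opposite, so its Brauer class is killed by $2$.
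Albert proved the converse over fields.
Saltman proved it over all commutative rings, up to Morita equivalence \cite[Theorem 3.1]{Sal}; see also \cite{KPS}.
Thus the involutive Brauer group surjects onto the $2$-torsion of the Brauer group.

Burghardt, Riggenbach and Yang \cite{BRY} extend the involutive Brauer group to ring spectra.
Their \emph{Poincar\'e Brauer group} $\Brp$ classifies invertible Poincar\'e $\infty$-categories, and it maps to the derived Brauer group $\Br$ of To\"en and Antieau--Gepner \cite{Toen,AG}.
They describe the kernel of this map in general.
For the image, they state an analogue of Saltman's theorem for $\EE_\infty$-rings in which $2$ is invertible, and they raise the problem of removing that assumption \cite[Theorem 7.3.2 \& Remark 7.3.3]{BRY}.

The difficulty is that an involution of a ring spectrum is an infinite hierarchy of coherent homotopies.
The equation $2\alpha=0$ supplies only the first of them.
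Our first theorem says that over a connective ring the others can always be found.
We write $R^{\gs}$ for $R$ with the trivial involution and the genuine symmetric Poincar\'e structure.

\begin{theorem}\label{thm:intro_connective}
Let $R$ be a connective $\EE_\infty$-ring.
\begin{enumerate}
\item (Theorem~\ref{thm:saltman}) A class $\alpha\in\Br(R)$ contains an Azumaya algebra with involution if and only if $2\alpha=0$.
In that case the algebra may be chosen finitely generated and projective over $R$, and $\alpha$ lifts to $\Brp(R^{\gs})$.
\item (Theorem~\ref{thm:pi0}) Base change induces an isomorphism
\[
\Brp(R^{\gs})\xrightarrow{\ \sim\ }\Brp\big((\pi_0R)^{\gs}\big).
\]
\end{enumerate}
\end{theorem}

\begin{example}[Example~\ref{ex:integers}]
If $\pi_0R=\ZZ$, then $\Brp(R^{\gs})\cong\ZZ$, generated by the shift of the Poincar\'e structure.
This applies to $\sphere$, $\mathrm{ko}$, $\mathrm{ku}$, $\mathrm{tmf}$ and $\mathrm{MU}$.
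\end{example}

\subsection{Deeper results}

Without connectivity the higher coherences are real obstructions.
To state them, regard a Brauer class as a map $\alpha\colon\sphere\to\br(R)$ to the Brauer spectrum, and let $\kappa\colon\Sigma^\infty\RP^\infty\to\sphere$ be the Kahn--Priddy map.

\begin{theorem}[Theorem~\ref{thm:criterion}, Corollary~\ref{cor:criterion}]
Let $R$ be any $\EE_\infty$-ring.
A class $\alpha\in\Br(R)$ contains an algebra with involution if and only if $2\alpha=0$ and $\alpha\circ\kappa$ is null.
Such a class is killed by every $2$-power torsion element of $\pi_{>0}\sphere$.
If $2$ is invertible in $R$, it suffices to test $\alpha\circ\kappa$ on $\RP^2$.
\end{theorem}

This criterion is formal.
Its force depends on which spectra can occur inside $\br(R)$, and we show that all bounded connective spectra do.

\begin{theorem}[Theorem~\ref{thm:realization}, Corollary~\ref{cor:no_finite_stage}]\label{thm:intro_realization}
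Every connective spectrum with finitely many nonzero homotopy groups is a direct summand of $\br(R)$ for some $\EE_\infty$-ring $R$.

Consequently, for each $k\geq1$ there are an $\EE_\infty$-ring $R$ with homotopy in degrees $[-2,k]$ and a class $\alpha\in\Br(R)$ of order $2$ such that $\alpha\circ\kappa$ is null on $\RP^{k-1}$ but not on $\RP^k$.
\end{theorem}

So Saltman's theorem can fail once $R$ has homotopy in degree $-2$, and the first obstruction can occur at any stage.
Inverting $2$ does not remove the problem.

\begin{example}[Example~\ref{ex:clifford}]
Let $R=\CC[u^{\pm1}]$ with $|u|=2$.
The algebra $R\langle e\rangle/(e^2-u)$ with $|e|=1$ has order $2$ in $\Br(R)$, but no algebra in its class has an involution.
Hence \cite[Theorem 7.3.2(1)]{BRY} does not hold as stated for nonconnective rings; see Remark~\ref{rmk:correction}.
\end{example}

A second question in \cite{BRY} is whether every invertible category with duality underlies an invertible Poincar\'e $\infty$-category over the symmetric Poincar\'e ring.
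Proposition~\ref{prop:sphere} shows that this fails for the sphere.

\subsection{Outline}

In \S\ref{sec:transfer} we prove the transfer criterion and work out the Clifford examples.
In \S\ref{sec:connective} we prove Theorem~\ref{thm:intro_connective}.
The method is to write a classical involution in terms of an idempotent on a permutation module, and to lift that idempotent.
In \S\ref{sec:nonconnective} we prove Theorem~\ref{thm:intro_realization} by constructing Azumaya algebras over cochains on the $2$-sphere.
We end that section with the example over $\sphere$.

\subsection{Related work}

The closest work is \cite{BRY}, whose foundations we use; the needed statements are collected in Recollections~\ref{rec:dictionary} and~\ref{rec:BRY}.
The use of the Goldman element to construct involutions is classical, as in \cite{KPS}.
The non-hermitian counterpart of Theorem~\ref{thm:intro_connective}(2) is due to Antieau--Gepner \cite{AG}.

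We claim little originality for Theorem~\ref{thm:criterion}.
It is a form of the known relation between symmetrically self-dual invertible objects and unoriented one-dimensional field theories \cite{GMTW,LurTFT}.
The algebra in Example~\ref{ex:clifford} goes back to Elduque--Villa \cite{EV}, who showed that Albert's theorem fails for superinvolutions.
The comparison of modules over cochains with local systems is studied in \cite{Mathew}, and local systems of invertible categories in \cite{HM}.

The scope of this paper is limited in two ways.
We treat only the trivial involution on the base ring.
We also prove nothing new about the existence of involutions over ordinary rings, and do not address the classical open problems on algebras with involution over fields.

\subsection{Conventions}

Throughout, $R$ is an $\EE_\infty$-ring with trivial $C_2$-action, and $R_0=\pi_0R$.
Modules are left modules, and \emph{projective} means finitely generated projective.
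Azumaya algebras are derived unless they are called \emph{ordinary}.
An \emph{involution} on an $\EE_1$-$R$-algebra is a homotopy fixed point structure for $A\mapsto A^{\op}$.

We write $\br(R)$ for the connective spectrum of invertible small idempotent-complete $R$-linear stable $\infty$-categories.
These are the categories $\Mod_A^\omega$ with $A$ Azumaya \cite[Theorem 3.15]{AG}.
We have $\Omega\br(R)\simeq\pic(R)$ and $\Omega^2\br(R)\simeq\gl(R)$ as connective spectra.
The sign representation of $C_2$ is $\sigma$.
For a genuine $C_2$-spectrum $K$, we write $K^e$ for the underlying spectrum with its action and $K^{\varphi}$ for the geometric fixed points.

\section{Dualities and the transfer}\label{sec:transfer}

In this section we translate the existence of an involution into a statement about the spectrum $\br(R)$.
We then show that both obstructions which remain after inverting $2$ can be nonzero.

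\subsection{The criterion}

\begin{definition}
A \emph{duality} on an invertible $R$-linear $\infty$-category $\cC$ is a $C_2$-equivariant equivalence $\cC\otimes_R\cC\simeq\Mod_R^\omega$.
Here $C_2$ swaps the factors on the left and acts trivially on the right.
\end{definition}

\begin{recollection}\label{rec:dictionary}
Let $A$ be an Azumaya $R$-algebra.
By Morita theory, a duality on $\Mod_A^\omega$ is an $A\otimes_RA$-module $M$ in $\Mod_R^{BC_2}$ which is a compact generator of $\Mod_R$ and for which $A\otimes_RA\to\End_R(M)$ is an equivalence.
We call such an $M$ a \emph{symmetric splitting} of $A$.

The class of $A$ contains an algebra with involution if and only if $\Mod_A^\omega$ has a duality.
Indeed, an involution on $B$ makes $B$ a symmetric splitting of itself \cite[Recollection 6.3.4]{BRY}.
Conversely, a duality gives a functor $D\colon\cC^{\op}\to\cC$, and for any generator $G$ the endomorphism algebra of the hyperbolic object $G\oplus DG$ has an involution.
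This is \cite[Proposition 3.1.16]{CDH}; for the $R$-linear form see the proof of \cite[Proposition 6.3.24(1)]{BRY}, which uses only the duality.
\end{recollection}

\begin{recollection}\label{rec:transfer}
The transfer $\tr\colon\Sigma^\infty_+BC_2\to\sphere$ is adjoint to the restriction of the group completion map $\mathrm{Fin}^{\simeq}\to\Omega^\infty\sphere$ to sets with two elements.
Under the splitting $\Sigma^\infty_+BC_2\simeq\sphere\oplus\Sigma^\infty\RP^\infty$ it is $(2,\kappa)$.
The map $\kappa$ restricts to $\eta$ on $\RP^1$, and it surjects onto the $2$-power torsion of $\pi_n\sphere$ for all $n>0$ \cite{KP}.

Let $D_\infty$ be the cofiber of $\tr$, and let $D_k$ be the cofiber of its restriction to $\Sigma_+^\infty\RP^{k-1}$.
Thus $D_k$ is the $k$-skeleton of $D_\infty$.
Taking homotopy orbits in $S^0\to C_{2+}\to S^{1-\sigma}$ identifies $D_\infty$ with the Thom spectrum of $1-\sigma$.
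The total Stiefel--Whitney class of $1-\sigma$ is $(1+w)^{-1}$, where $w$ generates $H^1(BC_2;\FF_2)$.
So the bottom class $\iota\in H^0(D_k;\FF_2)$ satisfies $\mathrm{Sq}^k\iota\neq0$.
\end{recollection}

\begin{theorem}\label{thm:criterion}
For $\alpha\in\Br(R)$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ contains an Azumaya algebra with involution;
\item $\alpha\colon\sphere\to\br(R)$ extends over $D_\infty$;
\item $2\alpha=0$ and $\alpha\circ\kappa$ is null.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:criterion}
Let $\alpha\in\Br(R)$.
\begin{enumerate}
\item If $\alpha$ contains an algebra with involution, then $\theta\alpha=0$ in $\pi_n\br(R)$ for every $2$-power torsion class $\theta\in\pi_n\sphere$ with $n>0$.
\item Suppose that $2\in R_0^\times$.
Then $\alpha$ contains an algebra with involution if and only if $2\alpha=0$, $\eta\alpha=0$ in $\Pic(R)$, and the element of $R_0^\times/R_0^{\times2}$ then defined by $\alpha\circ\kappa|_{\RP^2}$ is trivial.
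\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\cC$ represent $\alpha$.
The map of $\EE_\infty$-monoids $\mathrm{Fin}^\simeq\to\Omega^\infty\br(R)$ given by $I\mapsto\cC^{\otimes I}$ factors through group completion as $\Omega^\infty\alpha$.
Hence $\cC\otimes_R\cC$ with its swap action is classified by $\alpha\circ\tr$, and a duality on $\cC$ is a nullhomotopy of this map.
Now apply Recollections~\ref{rec:dictionary} and~\ref{rec:transfer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Part (1) holds because $\theta$ factors through $\kappa$.

For (2), note that $2$ acts invertibly on $\tau_{\geq3}\br(R)$.
The spectrum $\Sigma^\infty(\RP^\infty/\RP^2)$ is $3$-connective and vanishes after inverting $2$, so every map from it to $\br(R)$ is null.
Hence $\alpha\circ\kappa$ is null as soon as it is null on $\RP^2$.
Finally, the cell structure $\RP^2=S^1\cup_2e^2$ gives an exact sequence
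\[
0\to R_0^\times/R_0^{\times2}\to[\Sigma^\infty\RP^2,\br(R)]\to\Pic(R),
\]
in which $\alpha\circ\kappa|_{\RP^2}$ maps to $\eta\alpha$.
\end{proof}

\subsection{Clifford algebras}

\begin{example}[{compare \cite{EV}}]\label{ex:clifford}
Let $F$ be a field of characteristic zero containing $i=\sqrt{-1}$, and let $R=F[u^{\pm1}]$ with $|u|=2$ and zero differential.
For $a\in F^\times$, consider the dg algebras with zero differential
\[
A=R\langle e\rangle/(e^2-u),\qquad
A_a=R\langle e,f\rangle/(e^2-u,\ f^2+au,\ ef+fe),\qquad |e|=|f|=1 .
\]
These are graded Clifford algebras of nondegenerate forms, so they are Azumaya.
Multiplying the generators by $i$ identifies each with its opposite.
So both classes are killed by $2$.

Suppose that $M$ is a symmetric splitting of $A$.
Write $e_1=e\otimes1$ and $e_2=1\otimes e$, and let $\tau$ be the action of the generator of $C_2$ on $\pi_*M$.
The graded $\pi_*R$-module $\pi_*M$ has rank $2$ and carries the invertible odd operator $e_1$.
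So $\pi_0M$ and $\pi_1M$ are lines over $F$, and $\tau$ acts on them by signs $c_0$ and $c_1$.
The relation $\tau e_1=e_2\tau$ gives $e_2=c_0c_1e_1$ on $\pi_*M$.
This contradicts $A\otimes_RA\simeq\End_R(M)$.
Hence $[A]$ contains no algebra with involution.
When $F=\CC$, Corollary~\ref{cor:criterion}(2) shows that $\eta[A]\neq0$.

Now suppose that $M$ is a symmetric splitting of $A_a$.
The element $z=ef/u$ has degree $0$, has square $a$, and anticommutes with $e$.
Over $F(\sqrt a)$ we have $A_a\cong\End(V)$, where $V$ has a basis $v_0,v_1$ in degrees $0,1$.
The element $z$ acts on $v_0$ and $v_1$ by opposite square roots of $a$.
Over this field $\pi_*M$ is a shift of $V\otimes V$, and $\tau$ is the Koszul symmetry up to sign.
That symmetry fixes $v_0\otimes v_0$ and negates $v_1\otimes v_1$.
Therefore $z\otimes1=\pm\sqrt a\,\tau$ on one of $\pi_0M$ and $\pi_1M$.
Both operators are defined over $F$, so $a$ is a square.

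If $a$ is not a square, it follows that $[A_a]$ contains no algebra with involution.
Yet $\eta[A_a]=0$, because $[A_a]$ dies over $F(\sqrt a)$ while $\Pic(R)=\ZZ/2$ is unchanged by that extension.
So the last obstruction in Corollary~\ref{cor:criterion}(2) occurs as well.
\end{example}

\begin{remark}\label{rmk:correction}
These rings satisfy $R^{tC_2}=0$, so they contradict the ``if'' direction of \cite[Theorem 7.3.2(1)]{BRY}.
The step that does not extend to them is the claim, in the proof of \cite[Theorem 7.3.1]{BRY}, that $2$-torsion classes lie in the kernel of the categorified corestriction.
A trivialization of $\cC\otimes_R\cC$ need not be equivariant.
Corollary~\ref{cor:criterion}(2) is the corrected statement, and Theorem~\ref{thm:saltman} confirms the original one for connective rings.
The examples do not affect the Galois case \cite[Theorem 7.3.2(2)]{BRY}.
\end{remark}

\section{Connective rings}\label{sec:connective}

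Throughout this section $R$ is connective.
In \S\ref{subsec:permutation} we introduce a class of equivariant modules which is controlled by $\pi_0$.
In \S\ref{subsec:saltman} we use it to prove Saltman's theorem over $R$.
In \S\ref{subsec:pi0} we compare equivariant Picard groups and complete the proof of Theorem~\ref{thm:intro_connective}.

\subsection{Permutation modules}\label{subsec:permutation}

\begin{notation}
Let $\bR$ be the $\EE_\infty$-ring in genuine $C_2$-spectra underlying the Poincar\'e ring $R^{\gs}$ \cite[\S3.1]{BRY}.
Thus $\bR^e=R$ and $\bR^{\varphi}=\tau_{\geq0}R^{tC_2}$.
We use boldface in the same way for other connective rings.
The relative norm
\[
N_R\colon\Mod_R\to\Mod_{\bR},\qquad X\mapsto N^{C_2}X\otimes_{N^{C_2}R}\bR,
\]
is symmetric monoidal, and $(N_RX)^e=X\otimes_RX$ with the swap action.
\end{notation}

\begin{recollection}\label{rec:BRY}
We use the following results of \cite{BRY}.
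\begin{enumerate}
\item Let $A$ be an $\EE_1$-$R$-algebra.
An $N_RA$-module $\bM$ determines an $R^{\gs}$-linear hermitian structure
\[
\cQ_{\bM}(X)=\hom_{N_RA}(N_RX,\bM)^{C_2}
\]
on $\Mod_A^\omega$.
It is Poincar\'e exactly when $\bM^e$ is an invertible bimodule.
This construction is compatible with tensor products \cite[Proposition 4.1.4]{BRY}, \cite[Theorem 3.3.1]{CDH}.
\item There is a natural exact sequence \cite[Corollary 6.2.5]{BRY}
\[
\Pic(R)\xrightarrow{N_R}\Pic(\bR)\to\Brp(R^{\gs})\to\Br(R),
\]
whose middle map sends $K$ to $(\Mod_R^\omega,\cQ_K)$.
More precisely, $(\Mod_R^\omega,\cQ_K)$ is invertible if and only if $K$ is.
\end{enumerate}
The same statements hold for any Poincar\'e ring in place of $R^{\gs}$.
\end{recollection}

\begin{definition}
Let $\cP(R)\subseteq\Mod_{\bR}$ be the full subcategory of retracts of finite sums of copies of $\bR$ and $C_{2+}\otimes\bR$.
\end{definition}

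\begin{lemma}\label{lem:permutation}
\begin{enumerate}
\item The category $\cP(R)$ is closed under tensor products and duals.
It contains $N_RP$ for every projective $R$-module $P$.
\item The functor $K\mapsto\pi_0K^e$ from the homotopy category of $\cP(R)$ to $R_0[C_2]$-modules is full and conservative.
\item Let $\bE$ be an $\bR$-algebra whose underlying module lies in $\cP(R)$.
Then every idempotent of $(\pi_0\bE^e)^{C_2}$ lifts to an idempotent of $\pi_0\bE^{C_2}$.
\item An object $K\in\cP(R)$ is invertible as soon as $K^e$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $C_{2+}\otimes\bR$ is self-dual, and its tensor square is a sum of two copies of itself.
The module $N_R(R^m)$ is the permutation module on the $C_2$-set $\{1,\dots,m\}^2$.
This proves (1).

For $W\in\cP(R)$, consider the maps
\begin{equation}\label{eq:fixed}
\pi_0W^{C_2}\to\pi_0(W^e)^{hC_2}\to(\pi_0W^e)^{C_2}.
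\end{equation}
We claim that the first is bijective and the second is surjective.
It suffices to check this on the two generators.
For $C_{2+}\otimes\bR$ both maps are bijective.
For $\bR$, the fiber of $\bR^{C_2}\to R^{hC_2}$ is $\Sigma^{-1}\tau_{\leq-1}R^{tC_2}$, which has no homotopy above degree $-2$.
The second map has a section because $C_2$ acts trivially on $R$.

Apply the claim to $W=K^\vee\otimes K'$.
It shows that the functor in (2) is full, and that the homotopy category of $\cP(R)$ embeds fully faithfully in that of $\Mod_R^{BC_2}$.
A map of projective $R$-modules is an equivalence if it is an isomorphism on $\pi_0$.
This proves (2).
Part (4) follows by applying (2) to the evaluation map $K\otimes K^\vee\to\bR$.

For (3), put $E=\bE^e$, and let $\epsilon\in(\pi_0E)^{C_2}$ be an idempotent.
By the claim, it lifts to an endomorphism $f$ of the $E$-module $E$ in $\Mod_R^{BC_2}$.
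Form the map to the two mapping telescopes
\[
E\to E[f^{-1}]\oplus E[(1-f)^{-1}].
\]
On underlying homotopy groups $f$ is right multiplication by $\epsilon$, so this map is an equivalence.
Projection onto the first summand is an idempotent of $\pi_0E^{hC_2}\cong\pi_0\bE^{C_2}$ lifting $\epsilon$.
\end{proof}

\subsection{Saltman's theorem}\label{subsec:saltman}

\begin{recollection}\label{rec:AG}
Base change gives isomorphisms $\Pic(R)\cong\Pic(R_0)$ and $\Br(R)\cong\Br(R_0)$ of derived Picard and Brauer groups.
Moreover,
\[
\Br(R_0)\cong H^1_{\mathrm{\acute et}}(R_0;\ZZ)\times H^2_{\mathrm{\acute et}}(R_0;\mathbb{G}_m),
\]
and every invertible $R$-module is, on each piece of a finite clopen decomposition of $\Spec R_0$, a shift of a projective module of rank one \cite[\S7]{AG}.

The first factor above is torsion free.
Every torsion class in the second is represented by an ordinary Azumaya algebra $A_0$ \cite{Gab}.
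Any such $A_0$ is $\pi_0A$ for an Azumaya $R$-algebra $A$ which is projective over $R$ \cite[\S6]{BRS}.
So every torsion class in $\Br(R)$ has a projective representative.
\end{recollection}

\begin{lemma}\label{lem:goldman}
Let $A_0$ be an ordinary Azumaya $R_0$-algebra with $2[A_0]=0$.
Let $E_0=A_0\otimes_{R_0}A_0$ carry the swap action.
Then for some $m$, the $E_0$-module $E_0^m$ has a $C_2$-equivariant direct summand $P_0$ such that $E_0\to\End_{R_0}(P_0)$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose a faithfully projective $R_0$-module $P_0$ with $E_0\cong\End_{R_0}(P_0)$.
Let $g\in E_0$ be the Goldman element \cite[IV.4]{KO}.
Its formation commutes with base change, and for $A_0=\End(V)$ it is the flip of $V\otimes V$.
In particular $g^2=1$, and conjugation by $g$ is the swap.
Letting $C_2$ act by $g$ therefore makes $P_0$ an equivariant $E_0$-module.

Let $J\subseteq\End_{E_0}(P_0)=R_0$ be the ideal generated by the composites of equivariant $E_0$-linear maps $P_0\to E_0\to P_0$.
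We must show that $J=R_0$.
The formation of $J$ commutes with flat base change.
So we may assume that $A_0=\End(V)$ with $V$ free and nonzero, and that $P_0=V\otimes V$.
Then $V$ is a summand of the left module $A_0$.
Tensoring this splitting with itself exhibits $V\otimes V$, with the flip, as an equivariant summand of $E_0$.
\end{proof}

\begin{theorem}\label{thm:saltman}
Let $R$ be connective.
For $\alpha\in\Br(R)$, the following are equivalent:
\begin{enumerate}
\item $2\alpha=0$;
\item $\alpha$ lifts to $\Brp(R^{\gs})$;
\item $\alpha$ contains an Azumaya algebra with involution.
\end{enumerate}
The algebra in (3) may be chosen projective over $R$.
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(3)$ follows from Recollection~\ref{rec:dictionary}, and $(3)\Rightarrow(1)$ is clear.
Assume (1).
Choose a projective representative $A$ of $\alpha$, and put $E=A\otimes_RA$ and $A_0=\pi_0A$.

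We first construct a Poincar\'e structure.
The module $P_0$ of Lemma~\ref{lem:goldman} is cut out by an invariant idempotent matrix over $\pi_0E$.
By Lemma~\ref{lem:permutation}(1) and (3), this idempotent lifts to the matrix algebra over $N_RA$.
We obtain a retract $\bM$ of $(N_RA)^m$ whose underlying module $M=\bM^e$ has $\pi_0M=P_0$.
The map $E\to\End_R(M)$ is a map of projective $R$-modules and an isomorphism on $\pi_0$.
So $M$ is a symmetric splitting of $A$, and in particular an invertible bimodule.
By Recollection~\ref{rec:BRY}(1), $(\Mod_A^\omega,\cQ_{\bM})$ is an $R^{\gs}$-linear Poincar\'e $\infty$-category.

To see that it is invertible, it suffices to treat its tensor square $(\Mod_E^\omega,\cQ_{\bM\otimes\bM})$.
Under the equivalence $M\otimes_R-\colon\Mod_R^\omega\to\Mod_E^\omega$, the square becomes $(\Mod_R^\omega,\cQ_K)$, where
\[
K=\hom_{N_RE}(N_RM,\ \bM\otimes_{\bR}\bM).
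\]
Since $M$ is a retract of $E^m$, the module $N_RM$ is a retract of $N_RE\otimes_{\bR}N_R(R^m)$.
So $K$ is a retract of $N_R(R^m)^\vee\otimes_{\bR}\bM\otimes_{\bR}\bM$, and therefore lies in $\cP(R)$.
The module $K^e$ is invertible because $\cQ_K$ is Poincar\'e.
By Lemma~\ref{lem:permutation}(4), $K$ is invertible, and (2) follows from Recollection~\ref{rec:BRY}(2).

Finally, the dual of the generator $A$ is $M$, which is a projective $A$-module.
So the endomorphism algebra of the hyperbolic object $A\oplus M$ is projective over $R$.
\end{proof}

\begin{remark}
By base change, $\alpha$ also lifts to the Poincar\'e Brauer group of the symmetric Poincar\'e ring $R^{\mathrm s}$.
In both cases the lift is represented by an Azumaya algebra with genuine involution \cite[Corollary 6.3.25]{BRY}.
\end{remark}

\subsection{The Poincar\'e Brauer group depends only on \texorpdfstring{$\pi_0$}{pi 0}}\label{subsec:pi0}

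By Theorem~\ref{thm:saltman}, the sequence of Recollection~\ref{rec:BRY}(2) becomes
\begin{equation}\label{eq:exact}
\Pic(R)\xrightarrow{N_R}\Pic(\bR)\to\Brp(R^{\gs})\to\Br(R)[2]\to0 .
\end{equation}
It remains to understand $\Pic(\bR)$.
We do so using two degree functions.

\begin{lemma}\label{lem:radical}
The map $\pi_0\bR^\varphi\to\pi_0\bR_0^\varphi=R_0/2$ is surjective, and its kernel lies in the Jacobson radical.
\end{lemma}

\begin{proof}
The map $\pi_0\bR^{C_2}\to R_0$ is surjective.
Its kernel $I$ lies in the Jacobson radical, since every element of $1+I$ is a unit by Lemma~\ref{lem:permutation}(2).
As $R_{hC_2}$ is connective, $\pi_0\bR^\varphi$ is the quotient of $\pi_0\bR^{C_2}$ by the transfers.
The transfer of $r\in R_0$ restricts to $2r$.
So the map in the statement is surjective, and its kernel is the image of $I$.
\end{proof}

\begin{construction}
Let $K\in\Pic(\bR)$.
By Recollection~\ref{rec:AG}, the invertible modules $K^e$ and $K^\varphi$ have degrees, which are locally constant functions on $\Spec R_0$ and $\Spec\pi_0\bR^\varphi$.
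By Lemma~\ref{lem:radical}, the second is determined by its restriction to $\Spec R_0/2$.
We write
\[
a_K\colon\Spec R_0\to\ZZ,\qquad b_K\colon\Spec R_0/2\to\ZZ
\]
for the resulting functions.
They are additive in $K$ and compatible with base change.
\end{construction}

\begin{lemma}\label{lem:degree_zero}
Let $K\in\Pic(\bR)$ satisfy $a_K=0$ and $b_K=0$.
\begin{enumerate}
\item The module $K$ lies in $\cP(R)$.
\item If $2$ lies in the Jacobson radical of $R_0$, then $C_2$ acts trivially on $\pi_0K^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By isotropy separation, a genuine $C_2$-spectrum is connective exactly when its underlying spectrum and its geometric fixed points are.
So $K$ and $K^{-1}$ are connective, and connective $\bR$-modules are closed under tensor products.

Choose a sum $F$ of copies of $\bR$ and $C_{2+}\otimes\bR$, with a map $F\to K$ which is surjective on the Mackey functor $\pi_0$.
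Its fiber $J$ is connective, so $[K,\Sigma J]=\pi_{-1}(K^{-1}\otimes J)^{C_2}=0$.
Hence $K$ is a retract of $F$.
Being compact, it is a retract of a finite subsum.
This proves (1).

The generator $\tau$ of $C_2$ acts on the invertible $R_0$-module $\ell=\pi_0K^e$ by some $\epsilon\in R_0$.
By (1), the identity of $\ell$ is a sum of equivariant composites through $R_0$ and through $R_0[C_2]$.
A composite through $R_0$ has invariant image, so it is killed by $\epsilon-1$.
A composite through $R_0[C_2]$ has the form $h+\tau h\tau^{-1}=2h$, with $h\in\End_{R_0}(\ell)=R_0$.
Thus $1=r+2h$ with $r(\epsilon-1)=0$.
Under the hypothesis of (2), $r$ is a unit, and so $\epsilon=1$.
\end{proof}

\begin{lemma}\label{lem:realize_degrees}
For every $L\in\Pic(\bR_0)$ there is a $K\in\Pic(\bR)$ with $a_K=a_L$ and $b_K=b_L$.
\end{lemma}

\begin{proof}
After decomposing $R$ as a finite product and shifting, we may assume $a_L=0$.
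Then $C_2$ acts on $\pi_0L^e$ by an element $\epsilon\in R_0$ with $\epsilon^2=1$.
We build $K$ at $2$ and away from $2$, and then glue.

Let $\widehat R$ be the $2$-completion of $R$.
It is connective, and $S=\pi_0\widehat R$ is derived $2$-complete with $S/2=R_0/2$.
In particular $(S,2S)$ is a henselian pair.
So $2$ lies in the Jacobson radical of $S$, and $b_L$ extends to a locally constant function $b$ on $\Spec S$.
Working separately on each piece where $b$ is constant, put
\[
\widehat K=S^{b(1-\sigma)}\otimes\widehat{\bR}.
\]
Its degree functions are $0$ and $b_L$, and $C_2$ acts on $\pi_0\widehat K^e$ by $(-1)^b$.
The base changes of $L$ and $\widehat K$ to $\mathbf S$ have the same degree functions.
Applying Lemma~\ref{lem:degree_zero}(2) to their quotient gives
\begin{equation}\label{eq:sign}
\epsilon=(-1)^b\quad\text{in }S .
\end{equation}

Let $t\in\pi_0\bR^{C_2}$ be the transfer of $1$.
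It maps to $2$ in $R_0$ and to $0$ in $\pi_0\bR^\varphi$.
Hence $\bR[1/t]$-modules are the same as $R[1/2]$-modules with a $C_2$-action.
In $R_0[1/2]$ we can write $\epsilon=(-1)^c$, with $c$ a locally constant function to $\{0,1\}$.
Put $K'=S^{c(1-\sigma)}\otimes\bR[1/t]$.

By \eqref{eq:sign}, the quotient of $K'\otimes_{\bR}\widehat\bR$ by $\widehat K[1/t]$ has underlying module $\widehat R[1/2]$, with trivial action on $\pi_0$.
Since $2$ is inverted, its generator lifts to the homotopy fixed points.
This gives an equivalence $K'\otimes_{\bR}\widehat\bR\simeq\widehat K[1/t]$.
Use it to form the pullback
\[
K=\widehat K\times_{\widehat K[1/t]}K',
\]
and form $J$ in the same way from the inverse modules and the inverse gluing.
Then $K[1/t]\simeq K'$ and $K/t\simeq\widehat K/t$, and similarly for $J$.

The fiber of $R\to\widehat R$ is a module over $R[1/2]$, so its Tate construction vanishes.
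Therefore $\bR\to\widehat\bR$ is an equivalence modulo $t$, and
$\bR\simeq\widehat\bR\times_{\widehat\bR[1/t]}\bR[1/t]$.
The evaluation maps thus glue to a map $K\otimes_{\bR}J\to\bR$.
This map is an equivalence modulo $t$ and after inverting $t$, so it is an equivalence.
Hence $K$ is invertible.
The same test shows that $K\otimes_{\bR}\widehat\bR\simeq\widehat K$.
It follows that $a_K=0$ and $b_K=b_L$.
\end{proof}

\begin{proposition}\label{prop:pic}
Base change $\Pic(\bR)\to\Pic(\bR_0)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $K$ lie in the kernel.
Its degree functions vanish, so $K\in\cP(R)$ by Lemma~\ref{lem:degree_zero}(1).
Moreover $\pi_0K^e\cong R_0$ equivariantly.
By Lemma~\ref{lem:permutation}(2), $K\simeq\bR$.

Let $L\in\Pic(\bR_0)$.
By Lemma~\ref{lem:realize_degrees}, we may assume that its degree functions vanish.
Then $L$ is a retract of $F\otimes_{\bR}\bR_0$, where $F$ is a finite sum of copies of $\bR$ and $C_{2+}\otimes\bR$.
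Lemma~\ref{lem:permutation}(3), applied to $\End(F)$, gives a retract $K$ of $F$ with $\pi_0K^e\cong\pi_0L^e$ equivariantly.
It is invertible by Lemma~\ref{lem:permutation}(4).
Finally, $K\otimes_{\bR}\bR_0\simeq L$ by Lemma~\ref{lem:permutation}(2) for the ring $R_0$.
\end{proof}

\begin{theorem}\label{thm:pi0}
For every connective $\EE_\infty$-ring $R$, the map $\Brp(R^{\gs})\to\Brp(R_0^{\gs})$ is an isomorphism.
\end{theorem}

\begin{proof}
Compare the sequences \eqref{eq:exact} for $R$ and for $R_0$.
The maps on the other three groups are isomorphisms by Recollection~\ref{rec:AG} and Proposition~\ref{prop:pic}.
Now apply the five lemma.
\end{proof}

\begin{example}\label{ex:integers}
Suppose that $\pi_0R=\ZZ$, so that $\Br(R)=0$.
The map $(a,b)\colon\Pic(\bR)\to\ZZ^2$ sends $S^1\otimes\bR$ to $(1,1)$ and $S^\sigma\otimes\bR$ to $(1,0)$, so it is surjective.
An element $K$ of its kernel lies in $\cP(R)$.
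Lemma~\ref{lem:degree_zero}(2), applied over $\ZZ_2$, shows that $\pi_0K^e$ is the trivial module $\ZZ$, and hence $K\simeq\bR$.

The generator $\Sigma R$ of $\Pic(R)$ has norm $S^{1+\sigma}\otimes\bR$, of degree $(2,1)$.
By \eqref{eq:exact}, $\Brp(R^{\gs})\cong\ZZ^2/(2,1)\cong\ZZ$, generated by $(\Mod_R^\omega,\cQ_{\Sigma\bR})$.
\end{example}

\section{Higher obstructions}\label{sec:nonconnective}

In \S\ref{subsec:cochains} we describe Azumaya algebras over cochains on the $2$-sphere in terms of families of categories.
In \S\ref{subsec:realization} we apply this to a square-zero extension and prove Theorem~\ref{thm:intro_realization}.
In \S\ref{subsec:sphere} we show that the invertibility proved in Theorem~\ref{thm:saltman} does not hold for every duality.

\subsection{Cochains on the two-sphere}\label{subsec:cochains}

\begin{notation}
Let $\Lambda$ be a connective $\EE_\infty$-ring with finitely many nonzero homotopy groups.
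Put $X=S^2$ and $R=\Lambda^X$.
Base change along the evaluation maps $R\to\Lambda$ at the points $x\in X$ is written $M\mapsto M_x$.
It gives a symmetric monoidal functor and a map of spectra
\[
\Phi\colon\Mod_R^\omega\to\Fun(X,\Mod_\Lambda^\omega),\qquad
\rho\colon\br(R)\to\br(\Lambda)^X .
\]
A point of $\br(\Lambda)^X$ is a family of invertible $\Lambda$-linear $\infty$-categories over $X$.
\end{notation}

\begin{lemma}\label{lem:local_systems}
The functor $\Phi$ is an equivalence.
A compact $R$-module $Q$ generates $\Mod_R$ if its fibers $Q_x$ generate $\Mod_\Lambda$.
\end{lemma}

\begin{proof}
The endomorphism ring of the constant local system $\Lambda$ is $R$.
So $\Phi$ is fully faithful, and its image is the thick subcategory generated by the constant local systems.

Let $p\colon X\to *$ be the projection.
For a local system $V$, let $TV$ be the fiber of the unit $V\to p^*p_!V$.
The cofiber of $V_x\to p_!V$ is $\Sigma^2V_x$.
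Hence $p_!V$ is compact and $(TV)_x\simeq\Sigma V_x$.
The cofiber of $T^rV\to V$ is an iterated extension of constant local systems, so it lies in the image of $\Phi$.
Since $\End_\Lambda(V_x)$ is bounded above, every map $T^rV\to V$ is null for large $r$.
Then $V$ is a retract of that cofiber, and $\Phi$ is essentially surjective.

For the second claim, suppose that $Q^\vee\otimes_RM=0$.
Then $Q_x^\vee\otimes_\Lambda M_x=0$, and so $M_x=0$ for every $x$.
As $X$ is finite, $M\simeq\lim_{x\in X}M_x=0$.
\end{proof}

\begin{proposition}\label{prop:families}
The map $\rho$ is an isomorphism on $\pi_i$ for $i\geq1$ and is injective on $\pi_0$.
Its image on $\pi_0$ contains every family which has a section by generators.
\end{proposition}

\begin{proof}
On loop spaces, $\rho$ is the map of Picard spaces induced by $\Phi$.
It is an equivalence by Lemma~\ref{lem:local_systems}.

Suppose that $B$ is Azumaya and that the family $x\mapsto\Mod_{B_x}^\omega$ is trivial.
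A trivialization carries the section $x\mapsto B_x$ to a local system $V$ of generators, with $\End(V)\simeq\Phi(B^{\op})$ as algebras.
Write $V=\Phi(Q)$.
Then $Q$ is a compact generator and $B^{\op}\simeq\End_R(Q)$.
So $[B]=0$.

Now let $\cC$ be a family with a section $V$ by generators.
The algebras $\End_{\cC_x}(V_x)$ form an algebra in $\Fun(X,\Mod_\Lambda^\omega)$, which we write as $\Phi(B^{\op})$.
Each $B_x$ is Azumaya.
By Lemma~\ref{lem:local_systems}, $B$ is a compact generator and $B\otimes_RB^{\op}\to\End_R(B)$ is an equivalence.
So $B$ is Azumaya, and Morita theory identifies $\rho[B]$ with $\cC$.
\end{proof}

\subsection{Summands of Brauer spectra}\label{subsec:realization}

\begin{theorem}\label{thm:realization}
Let $N$ be a spectrum with homotopy concentrated in degrees $[0,n]$.
Let $\Lambda=\tau_{\leq n}(\sphere\oplus N)$, where $\sphere\oplus N$ is the trivial square-zero extension, and let $R=\Lambda^{S^2}$.
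Then $N$ is a direct summand of $\br(R)$.
\end{theorem}

\begin{corollary}\label{cor:no_finite_stage}
\begin{enumerate}
\item For each $k\geq1$, there are an $\EE_\infty$-ring $R$ with homotopy in degrees $[-2,k]$ and a class $\alpha\in\Br(R)$ of order $2$ such that $\alpha\circ\kappa$ is null on $\RP^{k-1}$ but not on $\RP^k$.
\item For each $\theta\in\pi_n\sphere$ which is not divisible by $2$, there are an $\EE_\infty$-ring $R$ and a class $\alpha\in\Br(R)$ of order $2$ with $\theta\alpha\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
The units of a trivial square-zero extension split as $\gl(\sphere\oplus N)\simeq\gl(\sphere)\oplus N$.
Truncating, we find that $N$ is a summand of $\gl(\Lambda)$, with $\nu\in\pi_0N$ corresponding to the unit $1+\nu$.
A base point of $S^2$ gives a splitting
\[
\tau_{\geq0}\big(\br(\Lambda)^{S^2}\big)\simeq\br(\Lambda)\oplus\gl(\Lambda).
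\]
By Proposition~\ref{prop:families}, $\br(R)$ is a union of components of the left side.
So it suffices to show that for each $\nu\in\pi_0N$, the family $\cC_\nu$ classified by $1+\nu$ has a section by generators.

The fiber of $\cC_\nu$ at the base point is $\Mod_\Lambda^\omega$.
Its clutching datum is the automorphism $1+\nu$ of the identity functor.
Consider the fibration over $S^2$ whose fibers are the spaces of objects of $\cC_\nu$.
For an object $P$ over the base point, the connecting map
\[
\pi_2(S^2)\to\pi_0\Aut(P)
\]
sends a generator to multiplication by $1+\nu$.
Thus $P$ extends to a section if multiplication by $\nu$ on $P$ is nullhomotopic.
It remains to find a compact generator with this property.

Let $\sphere[y]=\Sigma_+^\infty\mathbb N$.
Collapsing the monomials of degree at least two gives a map of $\EE_\infty$-rings from $\sphere[y]$ to the trivial square-zero extension $\sphere\oplus\sphere y$.
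Composing with the map induced by $\nu\colon\sphere\to N$, we obtain an $\EE_\infty$-map $\sphere[y]\to\Lambda$ with $y\mapsto\nu$.
There is also an $\EE_\infty$-map $\sphere[y]\to\sphere$ with $y\mapsto0$.
Put
\[
P=\Lambda\otimes_{\sphere[y]}\sphere .
\]
This is a $\Lambda$-algebra in which $\nu=0$, so multiplication by $\nu$ on $P$ is null.
As a module, $P$ is the cofiber of $\nu$ on $\Lambda$, so it is compact.
The cofiber of $\nu^2=0$ is $\Lambda\oplus\Sigma\Lambda$, and it is an extension of $P$ by $P$.
Hence $P$ is a generator.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no_finite_stage}]
For (1), apply the theorem to $N=\tau_{\leq k}D_k$, and let $\alpha$ be the generator of $\pi_0N=\ZZ/2$.
By construction $\alpha$ extends over $D_k$, so $\alpha\circ\kappa$ is null on $\RP^{k-1}$.

Suppose that it were null on $\RP^k$.
Then $\alpha$ would extend over $D_{k+1}$.
Projecting to $N$, we would get a map $f\colon D_{k+1}\to N$ which pulls the generator $\iota_N\in H^0(N;\FF_2)$ back to the bottom class $\iota$.
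Now $H^{k+1}(N;\FF_2)$ injects into $H^{k+1}(D_k;\FF_2)=0$.
So $\mathrm{Sq}^{k+1}\iota=f^*\mathrm{Sq}^{k+1}\iota_N=0$, contradicting Recollection~\ref{rec:transfer}.

For (2), take $N=\tau_{\leq n}(\sphere/2)$ and let $\alpha$ be its bottom cell.
\end{proof}

\subsection{Dualities which are not Poincar\'e invertible}\label{subsec:sphere}

Let $\br^{\mathrm{ps}}(R)$ be the spectrum of invertible $R$-linear $\infty$-categories with duality \cite[Variant 6.3.21]{BRY}.
Immediately after that definition, it is asked when the forgetful map $\br^{\mathrm p}(R^{\mathrm s})\to\br^{\mathrm{ps}}(R)$ is an equivalence.
The example below uses localized cohomology of projective spectra, as in Lin's work on the Segal conjecture \cite{Lin}.

\begin{proposition}\label{prop:sphere}
The map $\Brp(\sphere^{\mathrm s})\to\pi_0\br^{\mathrm{ps}}(\sphere)$ is not surjective.
\end{proposition}

\begin{proof}
We have $\widetilde{KO}{}^0(BC_2)=\ZZ_2\cdot(\sigma-1)$.
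For $a\in\ZZ_2$, the $J$-homomorphism sends $a(\sigma-1)$ to an invertible object $L_a\in\Sp^{BC_2}$.
This is a symmetric splitting of $\sphere$, and it defines a class in $\pi_0\br^{\mathrm{ps}}(\sphere)$ with inverse given by $L_{-a}$.
Suppose that this class is in the image.
We show that $a\in\ZZ$.

By Recollection~\ref{rec:BRY} for $\sphere^{\mathrm s}$, the object $L_a$ underlies an invertible, hence compact, module over the genuine ring attached to $\sphere^{\mathrm s}$.
So $L_a$ lies in the thick subcategory of $\Sp^{BC_2}$ generated by $\sphere$ and $C_{2+}$.

Consider the cohomological functor
\[
T(Y)=H^*(Y_{hC_2};\FF_2)[w^{-1}],
\]
with values in graded $\FF_2[w^{\pm1}]$-modules carrying a compatible action of the Steenrod algebra.
It kills $C_{2+}$, and $T(\sphere)=\FF_2[w^{\pm1}]$ is simple.
So on the thick subcategory above, its values have finite length, and all composition factors are shifts of $T(\sphere)$.

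The module $T(L_a)$ is free of rank one on a Thom class $U$, with total square $\mathrm{Sq}\,U=(1+w)^aU$.
It is therefore simple, and so it is a shift of $T(\sphere)$.
The nonzero homogeneous elements of $T(\sphere)$ are the $w^j$ with $j\in\ZZ$, and $\mathrm{Sq}\,w^j=(1+w)^jw^j$.
Hence $(1+w)^a=(1+w)^j$ in $\FF_2[[w]]$ for some $j\in\ZZ$, which forces $a=j$.
\end{proof}

\end{document}
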